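\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{Mth}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\Dal}{\mathfrak{D}_{\alpha}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Cyclic polynomials in the bidisk]{Cyclic polynomials in the bidisk: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of B\'en\'eteau, Knese, Kosi\'nski, Liaw, Seco, and Sola that determines the cyclic polynomials in every Dirichlet-type space of the bidisk. The main tools are the area formula for the Dirichlet integral, the Euclidean algorithm, and Bessel's inequality.
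\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial in one variable is cyclic in the Hardy space of the unit disk $\DD$ as soon as it has no zeros in $\DD$; this is the easiest case of Beurling's theorem \cite{Beu}. Brown and Shields \cite{BS} showed that the same holds in the Dirichlet space. In two variables, zeros on the boundary can obstruct cyclicity, and the ones that matter lie on the torus $\TT^2$, where $\TT=\partial\DD$. B\'en\'eteau, Knese, Kosi\'nski, Liaw, Seco, and Sola \cite{BKKLSS} found exactly when this happens. Our purpose is to prove their theorem by elementary means.

For real $\alpha$, the \emph{Dirichlet-type space} $\Dal$ is the Hilbert space of holomorphic functions $F=\sum_{k,l\ge0}a_{k,l}z_1^kz_2^l$ on $\DD^2$ with
\[
\|F\|_\alpha^2=\sum_{k,l\ge0}(k+1)^\alpha(l+1)^\alpha|a_{k,l}|^2<\infty .
\]
The form of the norm shows that polynomials are dense, that multiplication by a polynomial is bounded, and that evaluation at each point of $\DD^2$ is continuous.

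\subsection{Cyclic vectors and earlier work}
Let $[f]$ be the closure in $\Dal$ of the polynomial multiples of $f$. We call $f$ \emph{cyclic} if $[f]=\Dal$. A cyclic polynomial must be \emph{stable}, that is, free of zeros in $\DD^2$. Three stable polynomials studied in \cite{BCLSS} show what to expect: $1-z_1$ and $2-z_1-z_2$ are cyclic precisely for $\alpha\le1$, and $1-z_1z_2$ precisely for $\alpha\le1/2$.

The general classification has three substantial steps. The first is that all stable polynomials are cyclic for $\alpha\le1/2$. In \cite{BKKLSS} this rests on a sums of squares formula and the determinantal representation that comes with it. Knese, Kosi\'nski, Ransford, and Sola \cite{KKRS}, who treat anisotropic weights, estimate $f(z_1,z_2)/f(rz_1,z_2)$ instead, using branches of algebraic functions, the Hopf lemma, and Forelli--Rudin integrals.

The second step is that finitely many zeros on $\TT^2$ are harmless for $\alpha\le1$. The proofs in \cite{BKKLSS,KKRS}, like that for total-degree weights in \cite{NZ1}, depend on \L ojasiewicz's inequality. Both of these steps also follow, by comparing norms, from Sampat's recent theorem on polyballs \cite{Sam}. Its proof combines \L ojasiewicz's inequality with polar derivatives and tube estimates for real algebraic sets.

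The third step is that a curve of zeros, not parallel to an axis, prevents cyclicity for $\alpha>1/2$. This is obtained in \cite{BKKLSS} from Riesz capacities and van der Corput estimates, after a M\"obius map has been applied to create curvature, and in \cite{KKRS} by a reduction to $1-z_1z_2$. Nailwal and Zalar \cite{NZ2}, working with more general weights, construct an annihilating functional on an arc of zeros by integration by parts and Parseval's identity.

\subsection{Main result and plan of the proof}
We write $\ZC(f)$ for the zero set of $f$ in $\CC^2$. Here is the theorem of \cite{BKKLSS}, which we prove in full.

\begin{Mth}
Suppose that $f\in\CC[z_1,z_2]$ is irreducible and stable.
\begin{enumerate}
\item For $\alpha\le1/2$, $f$ is always cyclic in $\Dal$.
\item For $1/2<\alpha\le1$, $f$ is cyclic in $\Dal$ exactly when either $\ZC(f)\cap\TT^2$ is finite (possibly empty), or $f=c(\zeta-z_j)$ with $c\ne0$, $\zeta\in\TT$, and $j\in\{1,2\}$.
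\item For $\alpha>1$, $f$ is cyclic in $\Dal$ exactly when $\ZC(f)\cap\TT^2=\varnothing$.
\end{enumerate}
\end{Mth}

Section \ref{prelim} collects a few standard facts, with their proofs. No result from the literature on cyclicity or on stable polynomials is assumed.

Section \ref{small} takes the first step. On each complex line through the origin and a point of $\TT^2$, the quotient $f(z)/f(rz)$ is a rational function of bounded degree that is uniformly bounded on the unit disk. Its Dirichlet integral is an area, and so is bounded too. The quotient and its pointwise bound are due to Neuwirth, Ginsberg, and Newman \cite{NGN}. Dirichlet-type estimates for it appear in \cite[Lemma 1]{KKRS} for the disk, and in \cite{KV} and the proof of \cite[Theorem 3.5]{APRSS} for the ball. The comparison with total-degree weights is also used in \cite{NZ1}.

Section \ref{finite} takes the second step. As in \cite{BKKLSS,KKRS}, we compare $f$ with a polynomial known to be cyclic. We find this polynomial by eliminating one variable between $f$ and its reflection, a familiar device in the study of stable polynomials, and this makes \L ojasiewicz's inequality unnecessary. The comparison itself, Lemma \ref{domination}, is a polynomial counterpart on the bidisk of \cite[Theorem 3.1]{APRSS}, and needs only the quotient rule.

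Section \ref{curves} takes the third step and assembles the theorem. The use of a measure on an arc of zeros comes from \cite{BKKLSS}. The closest argument to ours is that of \cite{NZ2}, where orthogonality already takes the place of curvature. Here the whole estimate is Bessel's inequality, applied once in each variable.

\section{Preliminaries}\label{prelim}

\subsection{Tests for cyclicity and non-cyclicity}\label{tests}
If $g\in[f]$, then $[g]\subset[f]$. Hence $f$ is cyclic if and only if $1\in[f]$, and it is enough that $[f]$ contain some cyclic function. Since the norms increase with $\alpha$, cyclicity for one value of $\alpha$ implies cyclicity for all smaller values.

Let $f$ be a polynomial. If $h$ is holomorphic near $\overline{\DD}^2$, its Taylor coefficients decay geometrically. Its Taylor series therefore converges in $\Dal$, and so $hf\in[f]$. When $f$ is stable, this applies to $h=q/f_r$, where $q$ is any polynomial and
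\[
f_r(z)=f(rz_1,rz_2),\qquad 0<r<1 .
\]

\begin{lem}\label{weak}
Let $f,q$ be polynomials, with $f$ stable. If $\sup_r\|qf/f_r\|_\alpha<\infty$, then $q\in[f]$.
\end{lem}

\begin{proof}
The functions $qf/f_r$ form a bounded subset of the Hilbert space $[f]$, so they converge weakly to an element of $[f]$ along some sequence $r\to1$. That element is their pointwise limit $q$.
\end{proof}

\begin{lem}\label{measure}
Let $f$ be a polynomial, let $\mu\neq0$ be a finite positive measure on $\ZC(f)\cap\TT^2$, and put $c_{k,l}=\int z_1^kz_2^l\,d\mu$. If
\begin{equation}\label{energy}
K^2:=\sum_{k,l\ge0}\frac{|c_{k,l}|^2}{(k+1)^\alpha(l+1)^\alpha}<\infty,
\end{equation}
then $f$ is not cyclic in $\Dal$.
\end{lem}

\begin{proof}
For every polynomial $p$, the Cauchy--Schwarz inequality gives
\[
0<\mu(\TT^2)=\Big|\int(1-pf)\,d\mu\Big|\le K\|1-pf\|_\alpha. \qedhere
\]
\end{proof}

\subsection{Reflection and elimination}
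If $f$ has degree $n_j$ in $z_j$, its \emph{reflection} is the polynomial
\[
\tilde f(z)=z_1^{n_1}z_2^{n_2}\,\overline{f(1/\bar z_1,1/\bar z_2)}.
\]
Note that $|\tilde f|=|f|$ on $\TT^2$. Following \cite{BKKLSS}, we shall distinguish cases according to whether $f$ divides $\tilde f$. The only algebra we need is the following textbook fact.

\begin{lem}\label{elim}
Let $f,g\in\CC[z_1,z_2]$, where $f$ is irreducible and does not divide $g$. Then the ideal generated by $f$ and $g$ contains a nonzero polynomial in $z_1$ alone, and also one in $z_2$ alone. In particular, $\ZC(f)\cap\ZC(g)$ is finite.
\end{lem}

\begin{proof}
By Gauss's lemma, $f$ and $g$ are coprime in $\CC(z_1)[z_2]$. The Euclidean algorithm gives $Af+Bg=1$ in that ring, and clearing denominators gives the polynomial in $z_1$. Now exchange the variables.
\end{proof}

\section{Cyclicity for small parameters}\label{small}

We obtain part (1) of the main theorem and the one-variable result of Brown and Shields from a single estimate.

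\begin{thm}\label{thmsmall}
Every stable polynomial is cyclic in $\Dal$ for $\alpha\le1/2$. A stable polynomial in only one of the variables is cyclic in $\Dal$ for $\alpha\le1$.
\end{thm}

\begin{lem}\label{slice}
Let $f$ be a stable polynomial of total degree $d$, let $0<r<1$, and write $f/f_r=\sum a_{k,l}z_1^kz_2^l$. Then $|f/f_r|\le2^d$ on $\TT^2$, and
\[
\sum_{k,l\ge0}(k+l+1)|a_{k,l}|^2\le(d+1)4^d .
\]
\end{lem}

\begin{proof}
Fix $\zeta\in\TT^2$. The polynomial $\lambda\mapsto f(\lambda\zeta)$ has degree at most $d$ and no zeros in $\DD$. It therefore equals $f(0)\prod_{j=1}^d(1-b_j\lambda)$ with $0\le|b_j|\le1$, and
\[
u(\lambda):=\frac{f(\lambda\zeta)}{f_r(\lambda\zeta)}=\prod_{j=1}^d\frac{1-b_j\lambda}{1-rb_j\lambda}.
\]
For $|w|\le1$ we have $|1-w|\le|1-rw|+(1-r)\le2|1-rw|$. Thus $|u|\le2^d$ on $\overline\DD$, and $\lambda=1$ gives the first assertion.

The function $u$ is rational of degree at most $d$, so it is constant or takes each value at most $d$ times. The area of $u(\DD)$, counted with multiplicity, is therefore at most $d\cdot\pi4^d$. The $n$th Taylor coefficient of $u$ is $h_n(\zeta)=\sum_{k+l=n}a_{k,l}\zeta_1^k\zeta_2^l$, so
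\[
\sum_{n\ge0}(n+1)|h_n(\zeta)|^2
=\frac1{2\pi}\int_\TT|u|^2\,|d\lambda|+\frac1\pi\int_\DD|u'|^2\,dA\le4^d+d\,4^d ,
\]
where $dA$ is area measure. Average this over $\zeta\in\TT^2$. The mean of $|h_n|^2$ is $\sum_{k+l=n}|a_{k,l}|^2$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsmall}]
Since $(k+1)^{1/2}(l+1)^{1/2}\le k+l+1$, Lemma \ref{slice} bounds $\|f/f_r\|_{1/2}$ uniformly in $r$. If $f$ involves only one variable, then only terms with $kl=0$ occur. For these $(k+1)(l+1)=k+l+1$, so $\|f/f_r\|_1$ is bounded as well. In both cases, apply Lemma \ref{weak} with $q=1$.
\end{proof}

\section{Polynomials with finitely many zeros on the torus}\label{finite}

We next treat the polynomials that do not divide their reflection.

\begin{thm}\label{thmfinite}
Let $f$ be irreducible and stable, and suppose that $f$ does not divide $\tilde f$. Then $\ZC(f)\cap\TT^2$ is finite, and $f$ is cyclic in $\Dal$ for $\alpha\le1$.
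\end{thm}

The proof rests on a comparison principle.

\begin{lem}\label{domination}
Let $f,q$ be polynomials, with $f$ stable. If $|q|\le C|f|$ on $\TT^2$ for some constant $C$, then $q\in[f]$ in $\mathfrak D_1$.
\end{lem}

\begin{proof}
By Lemma \ref{slice}, $|f/f_r|\le2^d$ and $|q/f_r|\le C2^d$ on $\TT^2$. The function $F=qf/f_r$ is holomorphic near $\overline{\DD}^2$, and with $\partial_j=\partial/\partial z_j$ we have
\[
\partial_jF=\frac f{f_r}\,\partial_jq+\frac q{f_r}\,\partial_jf-\frac q{f_r}\cdot\frac f{f_r}\,\partial_j(f_r).
\]
Hence $F$, $\partial_1F$, and $\partial_2F$ are bounded on $\TT^2$ uniformly in $r$. Since $(k+1)(l+1)\le2+k^2+l^2$, Parseval's identity gives
\[
\|F\|_1^2\le\max_{\TT^2}\big(2|F|^2+|\partial_1F|^2+|\partial_2F|^2\big),
\]
and Lemma \ref{weak} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfinite}]
The set $\ZC(f)\cap\TT^2$ lies in $\ZC(f)\cap\ZC(\tilde f)$, which is finite by Lemma \ref{elim}. The same lemma provides polynomials $A,B$ and a nonzero $p\in\CC[z_1]$ with
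\[
p=Af+B\tilde f .
\]
On $\TT^2$ we have $|\tilde f|=|f|$, and therefore $|p|\le C|f|$. Replace each linear factor $z_1-a$ of $p$ having $|a|<1$ by $1-\bar az_1$. This produces a stable $q\in\CC[z_1]$ with $|q|=|p|$ on $\TT$. In $\mathfrak D_1$, the polynomial $q$ belongs to $[f]$ by Lemma \ref{domination} and is cyclic by Theorem \ref{thmsmall}. So $f$ is cyclic.
\end{proof}

\begin{ex}
For $f=2-z_1-z_2$ we have $\tilde f=2z_1z_2-z_1-z_2$ and
\[
(2z_1-1)f+\tilde f=-2(1-z_1)^2 .
\]
Thus $[f]$ contains the cyclic polynomial $(1-z_1)^2$ when $\alpha\le1$.
\end{ex}

\section{Non-cyclicity and arcs of zeros}\label{curves}

It remains to consider the polynomials that do divide their reflection.

\begin{thm}\label{thmcurve}
Let $f$ be irreducible and stable. Suppose that $f$ depends on both variables and divides $\tilde f$. Then $\ZC(f)\cap\TT^2$ is infinite, and $f$ is not cyclic in $\Dal$ for $\alpha>1/2$.
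\end{thm}

We first find an arc of zeros that is a graph over each of the two coordinates.

\begin{lem}\label{arc}
For $f$ as in Theorem \ref{thmcurve}, there are an open disk $U$ centered on $\TT$ and an injective holomorphic function $\phi$ on $U$ such that $f(z,\phi(z))=0$ on $U$ and $\phi(U\cap\TT)\subset\TT$.
\end{lem}

\begin{proof}
The polynomials $\partial_1f$ and $\partial_2f$ are nonzero and of lower degree than $f$. By Lemma \ref{elim}, each vanishes at only finitely many points of $\ZC(f)$. Also, $f(\zeta,\cdot)$ is nonconstant, and so has a root, for all but finitely many $\zeta$. We can therefore choose $(\zeta,\eta)\in\ZC(f)$ with $\zeta\in\TT$ at which neither derivative vanishes. The implicit function theorem gives a holomorphic $\phi$ near $\zeta$ with $f(z,\phi(z))=0$ and $\phi'(\zeta)\ne0$. Let $U$ be a disk about $\zeta$ on which $\phi$ is injective.

Put $\EE=\CC\setminus\overline\DD$. As $f$ has no zeros in $\DD^2$, its reflection has none in $\EE^2$. Since $f$ divides $\tilde f$, neither has $f$. Consequently $|\phi|\ge1$ on $U\cap\DD$ and $|\phi|\le1$ on $U\cap\EE$. By continuity, $|\phi|=1$ on $U\cap\TT$.
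\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcurve}]
Take a closed arc $J\subset U\cap\TT$ of positive length. The graph of $\phi$ over $J$ is an infinite subset of $\ZC(f)\cap\TT^2$. Let $\mu$ be the image on this graph of the measure $|dz|/2\pi$ on $J$. With $\psi=\phi^{-1}$, its moments can be written in two ways:
\[
c_{k,l}=\int_Jz^k\phi(z)^l\,\frac{|dz|}{2\pi}
=\int_{\phi(J)}w^l\,\psi(w)^k|\psi'(w)|\,\frac{|dw|}{2\pi}.
\]
For fixed $l$, the first integrals are Fourier coefficients of a function on $\TT$ bounded by $1$. For fixed $k$, the second integrals are Fourier coefficients of a function bounded by $M=\max_{\phi(J)}|\psi'|$. Bessel's inequality gives
\[
\sum_{k\ge0}|c_{k,l}|^2\le1\quad\text{for each }l,
\qquad
\sum_{l\ge0}|c_{k,l}|^2\le M^2\quad\text{for each }k .
\]
Hence
\[
\sum_{k,l\ge0}\frac{|c_{k,l}|^2}{(k+1)^\alpha(l+1)^\alpha}
\le\sum_{k,l\ge0}\left(\frac{|c_{k,l}|^2}{(k+1)^{2\alpha}}+\frac{|c_{k,l}|^2}{(l+1)^{2\alpha}}\right)
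\le\sum_{n\ge1}\frac{M^2+1}{n^{2\alpha}} .
\]
This is finite for $\alpha>1/2$, and Lemma \ref{measure} applies.
\end{proof}

We can now put the cases together.

\begin{proof}[Proof of the main theorem]
Part (1) is contained in Theorem \ref{thmsmall}.

For part (2), suppose first that $f$ involves only one variable. Being irreducible and stable, it equals $c(\zeta-z_j)$ with $|\zeta|\ge1$. Either $\zeta\in\TT$ or $f$ has no zeros on $\TT^2$, so the stated condition holds, and $f$ is cyclic by Theorem \ref{thmsmall}. Suppose next that $f$ involves both variables. If $f$ does not divide $\tilde f$, then $\ZC(f)\cap\TT^2$ is finite and $f$ is cyclic, by Theorem \ref{thmfinite}. If it does, then $\ZC(f)\cap\TT^2$ is infinite and $f$ is not cyclic, by Theorem \ref{thmcurve}.

For part (3), let $\alpha>1$. If $f$ vanishes at a point of $\TT^2$, the unit mass at that point has $|c_{k,l}|=1$ and satisfies \eqref{energy}, so $f$ is not cyclic. Otherwise $\delta=\min_{\TT^2}|f|>0$. Lemma \ref{slice} gives $|1/f_r|\le2^d/\delta$ on $\TT^2$, and hence on $\overline{\DD}^2$ by the maximum principle. Letting $r\to1$ shows that $f$ has no zeros on $\overline{\DD}^2$. Thus $1/f$ is holomorphic near $\overline{\DD}^2$, and $1\in[f]$ by Section \ref{tests}.
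\end{proof}

\end{document}
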